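\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ba}{\mathrm{B}}
\newcommand{\Bp}{\mathrm{B}_{F^{*}_{+}}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\av}{\operatorname{av}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Order semicontinuity and regular embeddings of Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
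Bilokopytov proved that an AM-space is order semicontinuous (has the Fatou property) iff it is a regular sublattice of a space $\Co(K)$ with $K$ extremally disconnected. We remove the AM hypothesis: a normed lattice is semicontinuous iff it is a regular sublattice of an injective Banach lattice. For the universal separable lattice $\Co(\Delta,L_1)$ we show that no hypothesis is needed at all. Every separable Banach lattice embeds isometrically into it as an order closed regular sublattice, with the same order bounded sets and the same order convergence. Arbitrary Banach lattices embed in this way into spaces $\Co_b(X,L_1(\mu))$, where in general $X$ cannot be compact.

We also answer two questions of Bilokopytov on demicontinuity (the weak Fatou property). We find the optimal constants in his results on the Lorentz completion and on norming functionals, and we construct a separable demicontinuous Banach lattice in which the order closure of the unit ball is the whole space.\medskip

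MSC2020 46A40, 46B42, 46E40, 46M10.
\end{abstract}

\section{Introduction}

A normed lattice is semicontinuous (Fatou) if its unit ball is order closed, and demicontinuous (weakly Fatou) if the order adherence of its unit ball is bounded. Both properties are inherited by regular sublattices. This article studies how far they can be described by regular embeddings into standard spaces. We follow the terminology of \cite{bil}.\medskip

Our starting point is \cite[Theorem 7.2]{bil}: an AM-space is semicontinuous if and only if it embeds isometrically as a regular sublattice of some $\Co(K)$, and $K$ may be chosen extremally disconnected. By the same theorem, isomorphic regular embeddings characterize the demicontinuous AM-spaces, and one-to-one regular embeddings characterize the pointwise demicontinuous ones. Outside the class of AM-spaces there are two established substitutes for Kakutani's embedding into $\Co(K)$. First, every Banach lattice is a sublattice of an injective one \cite{lotz}; the injective AM-spaces are the spaces $\Co(K)$ with $K$ extremally disconnected. Second, every separable Banach lattice is a sublattice of $\Co(\Delta,L_1)$, where $\Delta$ is the Cantor set and $L_1=L_1[0,1]$ \cite{llot}. Neither statement concerns infinite suprema. We determine in both cases when the embedding can be made regular.

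In Theorem \ref{main} we prove that an arbitrary normed lattice is semicontinuous if and only if it embeds isometrically as a regular sublattice of an injective Banach lattice, and that the injective envelope then serves as a canonical target. For AM-spaces this is the isometric result quoted above. Corollary \ref{iso} treats isomorphic and one-to-one embeddings.

For $\Co(\Delta,L_1)$ the answer is different. Theorem \ref{univ} states that \emph{every} separable Banach lattice embeds into this space isometrically and regularly. Moreover, the image is order closed, and a subset of it is order bounded, or has a supremum, in $\Co(\Delta,L_1)$ exactly when this is so in the original lattice. Thus the space of \cite{llot} is universal for order convergence as well. For nonseparable lattices the same holds with a space $\Co_b(X,L_1(\mu))$ as the target. This may be compared with \cite[Theorem 7.9]{bil}, where AM-spaces are regularly represented by unbounded functions. Example \ref{nocomp} shows that $X$ cannot always be taken compact.

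The last two sections deal with demicontinuity. By \cite[Theorem 6.1]{bil}, an $r$-demicontinuous normed lattice is isometrically an order dense sublattice of an $r^2$-monotonically complete Banach lattice. By \cite[Proposition 3.10]{bil}, its order continuous functionals are $r^2$-norming whenever they separate points. We show that the first constant can be lowered to $r$, which is optimal (Theorem \ref{lorentz}), while the second cannot be lowered (Example \ref{square}). This settles \cite[Question 6.2]{bil}. Elliott found a demicontinuous Banach lattice with no equivalent semicontinuous norm, and his construction was simplified in \cite{att}. It was left open in \cite[Remark 4.11]{bil} whether the order closure of the unit ball of a demicontinuous lattice can be the whole space. In Theorem \ref{anti} we show that it can, for every constant $r>1$. That theorem also shows that the statement of \cite[Theorem 7.2]{bil} on pointwise demicontinuity fails for general Banach lattices, even if all demicontinuous targets are allowed.\medskip

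We end the introduction by fixing the terminology. All spaces are real, and ``homomorphism'' means a linear lattice homomorphism. A sublattice $F\subset G$ is \emph{regular} if $P\downarrow0$ in $F$ implies $P\downarrow 0$ in $G$. If $F$ is order dense in $G$, then it is regular, and for every directed $P\subset G_+$ the set $\bigcup_{p\in P}[0,p]_F$ is directed and has the same upper bounds in $G$ as $P$; here $[0,p]_F:=[0,p]\cap F$.

Let $F$ be a normed lattice with unit ball $\Ba_F$. Its \emph{Lorentz seminorm} is
$$\|f\|_L:=\inf\{s>0:\ P\uparrow|f|\text{ for some }P\subset s\Ba_{F_+}\}.$$
$F$ is \emph{$r$-demicontinuous} if $\|\cdot\|\le r\|\cdot\|_L$, \emph{demicontinuous} if this holds for some $r$, \emph{semicontinuous} if it holds for $r=1$, and \emph{pointwise demicontinuous} if $\|\cdot\|_L$ is a norm. It is \emph{$r$-monotonically bounded (complete)} if each directed subset of $\Ba_{F_+}$ has an upper bound (a supremum) of norm at most $r$.

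The positive part $\Bp$ of the dual ball carries the weak* topology. Recall that $\|f^+\|=\max\{\psi(f):\psi\in\Bp\}$. On an AL-space we write $\int u:=\|u^+\|-\|u^-\|$. For $\psi\in F^*_+$, the completion of $F$ under the seminorm $\psi(|\cdot|)$ is an AL-space $L_\psi$, and the natural homomorphism $S_\psi:F\to L_\psi$ satisfies $\int S_\psi f=\psi(f)$.

\section{Regular sublattices of injective Banach lattices}

In this section $F$ stands for an arbitrary normed lattice. A Banach lattice $G$ is \emph{injective} if every positive operator into $G$, defined on a closed sublattice of a Banach lattice, has a positive extension of the same norm to the whole lattice. AL-spaces are injective \cite{lotz}, and hence so are their $\ell_\infty$-sums.

An \emph{injective envelope} of $F$ is an injective Banach lattice $G$ which contains $F$ isometrically as a sublattice and is \emph{rigid}, in the sense that the identity is the only positive contraction on $G$ which fixes $F$ pointwise. The subject goes back to \cite{abr}, and we claim no novelty for the next lemma. Its proof is Hamana's method of minimal projections (see \cite{ham1,paulsen}), in the compact semigroup form due to Sinclair \cite{sinclair}.

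\begin{lemma}\label{env}
$F$ has an injective envelope, unique up to a lattice isometry which fixes $F$. If $F$ is an AM-space, the envelope is a space $\Co(K)$ with $K$ extremally disconnected.
\end{lemma}
\begin{proof}
The maps $S_\psi$ embed $F$ isometrically into $W:=\bigoplus_\infty\{L_\psi^{**}:\psi\in\Bp\}$, which is an injective dual Banach lattice. Let $\Sigma$ be the semigroup of positive contractions on $W$ which fix $F$. It is convex and compact in the topology of pointwise weak* convergence, and the maps $T\mapsto TS$ are continuous. Let $\mathcal I$ be a minimal nonempty closed left ideal of $\Sigma$, and let $S\in\mathcal I$. By minimality $\mathcal I=\Sigma S$. Hence $\mathcal I$ is convex, and the continuous affine map $T\mapsto TS$ has a fixed point in $\mathcal I$. Its fixed points in $\mathcal I$ form a closed left ideal. Therefore $TS=T$ for all $S,T\in\mathcal I$. Fixing $Q\in\mathcal I$, we get $Q^2=Q$ and $QTQ=Q$ for all $T\in\Sigma$.

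Give $G:=QW$ the order and norm of $W$. For $g\in G$, the element $Q|g|$ is the least upper bound of $\pm g$ in $G$, and $|g|\le Q|g|$ gives $\|Q|g|\|=\|g\|$. So $G$ is a Banach lattice which contains $F$ as a sublattice. It is injective, since we can extend operators into $W$ and then apply $Q$. If a positive contraction $T$ on $G$ fixes $F$, then $TQ\in\Sigma$, and so $TQ=Q(TQ)Q=Q$. Thus $G$ is rigid.

Now let $G$ be any envelope, and let $G'$ be any injective lattice containing $F$. The identity of $F$ extends to positive contractions $\alpha:G\to G'$ and $\beta:G'\to G$, and $\beta\alpha$ is the identity. If $G'$ is also rigid, then $\alpha\beta$ is the identity too, which proves uniqueness. If $F$ is an AM-space, we can take $G'=\ell_\infty(\Gamma)$. Then $\Ba_G=[-\beta\1,\beta\1]$, and every nonempty order bounded $A\subset G$ has the supremum $\beta(\bigvee\alpha A)$. So $G$ is an order complete AM-space with unit.
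\end{proof}

Condition (iv) below is a general counterpart of \cite[Theorem 7.5]{bil}. Condition (ii) is an analogue of Hamana's result that a C*-algebra sits in its injective envelope with suprema preserved \cite{ham2}.

\begin{theorem}\label{main}
For a normed lattice $F$ the following are equivalent:
\begin{itemize}
\item[(i)] $F$ is semicontinuous;
\item[(ii)] $F$ is regular in its injective envelope;
\item[(iii)] $F$ embeds isometrically as a regular sublattice of an injective Banach lattice;
\item[(iv)] The evaluation operator $F\to\Co(\Bp)$ is order continuous.
\end{itemize}
\end{theorem}
\begin{proof}
If $P\downarrow0$, $f\in F$ and $t>0$, then $(f-tP)^+\uparrow f^+$. So (i) implies
\begin{equation}\label{basic}
\sup_{p\in P}\|(f-tp)^+\|=\|f^+\|.
\end{equation}

(i)$\Rightarrow$(ii): Let $G$ be the envelope, let $P\downarrow0$ in $F$, and let $h\in G_+$ be a lower bound of $P$. Let $H$ be the closed ideal generated by $h$, and let $\pi:G\to G/H$ be the quotient map. If $f\in F_+$ and $|g|\le th$, then $|f-g|\ge(f-tp)^+$ for all $p\in P$, and so $\|f-g\|\ge\|f\|$ by \eqref{basic}. Such elements $g$ are dense in $H$. Hence $\pi$ is an isometric homomorphism on $\overline F$. By injectivity its inverse extends to a positive contraction $R:G/H\to G$. By rigidity $R\pi$ is the identity, and so $h=R\pi h=0$.

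(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i): It suffices to recall why an injective lattice $G$ is semicontinuous (cf. \cite{haydon}). There is a positive contractive projection $R:G^{**}\to G$. If $P\subset\Ba_{G_+}$ and $P\uparrow g$, then $P$ has a weak* limit $z\in\Ba_{G^{**}}$, and $P\le Rz$. Hence $0\le g\le Rz\in\Ba_G$.\medskip

(i)$\Rightarrow$(iv): Let $P\downarrow0$ and $\varepsilon>0$. The set $D$ of all $\psi\in\Bp$ with $\inf\psi(P)<\varepsilon$ is convex, because $P$ is directed. Let $f\in F$, $t>\|f^+\|/\varepsilon$ and $p\in P$, and choose $\psi\in\Bp$ with $\psi(f-tp)=\|(f-tp)^+\|$. Then $t\psi(p)\le\psi(f)\le\|f^+\|$, so that $\psi\in D$; also $\psi(f)\ge\|(f-tp)^+\|$. By \eqref{basic}, $f$ has the same supremum on $D$ as on $\Bp$. By the Hahn--Banach theorem $D$ is dense in $\Bp$. So a continuous function on $\Bp$ which lies below $P$ is at most $\varepsilon$, and $\varepsilon$ was arbitrary.

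(iv)$\Rightarrow$(i): If $P\subset\Ba_{F_+}$ and $P\uparrow f$, then $P\le\1$ on $\Bp$. Hence $f\le\1$ on $\Bp$, that is, $\|f\|\le1$.
\end{proof}

Recall that $F$ is \emph{$r$-semicontinuous} if it has a semicontinuous norm between $\frac1r\|\cdot\|$ and $\|\cdot\|$.

\begin{corollary}\label{iso}
\begin{itemize}
\item[(i)] $F$ is $r$-semicontinuous iff there is an order continuous homomorphism $J$ from $F$ into an injective Banach lattice with $\frac1r\|f\|\le\|Jf\|\le\|f\|$ for all $f\in F$.
\item[(ii)] There is a bounded one-to-one order continuous homomorphism from $F$ into an injective Banach lattice iff the order closure of $\Ba_F$ contains no line through $0$.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem \ref{main}, the semicontinuous norms on $F$ are exactly the norms $\|J\cdot\|$, where $J$ is a one-to-one order continuous homomorphism into an injective lattice. This gives (i). For (ii), the order closure $C$ of $\Ba_F$ is solid and convex \cite[Lemma 2.1]{bil}. If it contains no line through $0$, its gauge is a semicontinuous norm below $\|\cdot\|$. Conversely, the unit ball of such a norm is order closed, and so it contains $C$.
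\end{proof}

\begin{remark}
Restricting the proof of Theorem \ref{main} to countable sets $P$ shows that $F$ is $\sigma$-semicontinuous iff it is $\sigma$-regular in its injective envelope. In contrast to the case of AM-spaces, ``regular'' cannot be replaced with ``order dense'' in (iii). Indeed, the Euclidean plane has no proper order dense extension, and it is not injective, since the finite-dimensional injective lattices are the $\ell_\infty$-sums of spaces $\ell_1^n$ \cite{cart}.
\end{remark}

\section{Regular sublattices of spaces of $L_1$-valued functions}

From now until the end of the section $F$ is a nonzero Banach lattice. If $F$ is a sublattice of a vector lattice $G$, we will say that it is \emph{order faithful} in $G$ if
\begin{itemize}
\item[(a)] $F$ is regular in $G$;
\item[(b)] every subset of $F$ which is order bounded in $G$ is order bounded in $F$;
\item[(c)] whenever $A,B\subset F$ are nonempty and $A\le g\le B$ for some $g\in G$, there is $f\in F$ with $A\le f\le B$.
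\end{itemize}

\begin{proposition}\label{conv}
Let $F$ be order faithful in a Banach lattice $G$. A net in $F$ order converges in $G$ to $g$ iff $g\in F$ and the net order converges to $g$ in $F$. In particular, $F$ is order closed in $G$, and a subset of $F$ has a supremum in $F$ iff it has one in $G$, the two being equal.
\end{proposition}
\begin{proof}
Sufficiency follows from (a). Let $(f_i)\subset F$ order converge to $g$ in $G$. By (b), after passing to a tail, the net is order bounded in $F$. The net $(f_i-f_j)$ is uo-null in $G$, and hence in the regular sublattice $F$ \cite[Theorem 3.2]{gtx}. Being order bounded, it is order null in $F$. So there are $Q\downarrow0$ in $F$ and indices $i_q$, for $q\in Q$, such that $|f_i-f_{i_q}|\le q$ for $i\ge i_q$. Then $f_{i_q}-q\le g\le f_{i_q}+q$ for all $q$. By (c), some $f\in F$ satisfies the same inequalities. Thus $|f-g|\le2Q$, and $f=g$ by (a). Finally, $|f_i-f|\le2q$ for $i\ge i_q$. For the statement on suprema, consider the net of finite suprema of the given set.
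\end{proof}

\begin{theorem}\label{univ}
\begin{itemize}
\item[(i)] Every separable Banach lattice embeds isometrically as an order faithful sublattice of $\Co(\Delta,L_1)$.
\item[(ii)] Every Banach lattice embeds isometrically as an order faithful sublattice of $\Co_b(X,L_1(\mu))$, for some Tychonoff space $X$ and some measure $\mu$.
\end{itemize}
\end{theorem}

By Theorem \ref{main}, continuous functions on $\Bp$ detect the suprema of $F$ only when $F$ is semicontinuous, so we have to use the whole cone $F^*_+$. The space $L_1$ makes this possible without increasing norms, because a functional of large norm can be placed on a set of small measure. We first represent positive functionals by homomorphisms in such a way that weak* convergence can be lifted.

\begin{lemma}\label{chart}
There are an AL-space $L$, topological spaces $Z_1\subset Z_2\subset\dots$, and homomorphisms $T_z:F\to L$, for $z\in\bigcup_mZ_m$, such that the functionals $\varphi_z(f):=\int T_zf$ satisfy the following:
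\begin{itemize}
\item[(Z1)] $z\mapsto T_zf$ is continuous on $Z_m$ for every $f\in F$, and $\{\varphi_z:z\in Z_m\}=m\Bp$;
\item[(Z2)] if $z\in Z_m$, $n>m$, and $U$ is a neighborhood of $z$ in $Z_n$, then $\{\varphi_y:y\in U\}$ is a neighborhood of $\varphi_z$ in $n\Bp$.
\end{itemize}
If $F$ is separable, we can take $L=L_1$ and $Z_m$ a closed subspace of $\prod_{k\in\N}N_{m,k}$, where the sets $N_{m,k}$ are finite and increase with $m$.
\end{lemma}
\begin{proof}
\emph{The separable case.} Let $(f_j)$ be dense in $\Ba_{F_+}$, and let $e:=\sum_j2^{-j}f_j$. Apply Kakutani's theorem to the $\|\cdot\|_e$-closed sublattice generated by $e$ and the $f_j$. It gives a compact metrizable $S$ such that $\Co(S)$ is a dense sublattice of $F$, with $\1=e$. We use the theorem of Blackwell and Dubins (\cite{bd}; see also \cite[Theorem 8.5.4]{bog}): to each Borel probability $\mu$ on $S$ one can assign a Borel map $\xi_\mu:[0,1]\to S$ with distribution $\mu$, so that $\xi_{\mu_i}\to\xi_\mu$ almost everywhere whenever a sequence $(\mu_i)$ converges weakly to $\mu$.

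A nonzero $\psi\in F^*_+$ acts on $\Co(S)$ as $\psi(e)\mu$, for a probability $\mu$. Put $R_\psi g:=\psi(e)\,g\circ\xi_\mu$, and let $R_0:=0$. Since $\|R_\psi g\|=\psi(|g|)$, this extends to a homomorphism $R_\psi:F\to L_1$ with $\int R_\psi f=\psi(f)$ and $\|R_\psi\|=\|\psi\|$. The weak* topology of $m\Bp$ is given by the metric $d(\psi,\psi'):=\sum_j2^{-j}|(\psi-\psi')(f_j)|$. The map $\psi\mapsto R_\psi f$ is continuous on $m\Bp$: for $f\in\Co(S)$ this follows from dominated convergence, and in general from uniform approximation.

Choose finite $2^{-k}$-nets $N_{m,k}$ in $(m\Bp,d)$, increasing with $m$, and let
$$Z_m:=\Big\{z\in\prod_kN_{m,k}:\ d(z_k,z_{k+1})\le4^m2^{-k}\text{ for all }k\Big\}.$$
For $z\in Z_m$ let $\varphi_z:=\lim_kz_k\in m\Bp$ and $T_z:=R_{\varphi_z}$. We have $d(z_k,\varphi_z)\le2\cdot4^m2^{-k}$, and so $z\mapsto\varphi_z$ is continuous on $Z_m$. Given $\psi\in n\Bp$, pick $y_k\in N_{n,k}$ with $d(y_k,\psi)\le2^{-k}$. Then $y\in Z_n$ and $\varphi_y=\psi$, which proves (Z1). Suppose in addition that $z\in Z_m$, $m<n$, and $d(\psi,\varphi_z)\le2^{-k}$. Then $d(z_k,y_{k+1})\le(2\cdot4^m+2)2^{-k}\le4^n2^{-k}$. Hence $(z_1,\dots,z_k,y_{k+1},y_{k+2},\dots)$ belongs to $Z_n$, and its limit is $\psi$. This proves (Z2).\medskip

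\emph{The general case.} Let $\kappa$ be an uncountable cardinal not less than the density of $F$. Let $H:=L_1(\{0,1\}^\kappa)$, and let $L$ be the $\ell_1$-sum of $\kappa$ copies of $H$. This space has the following property:
\begin{itemize}
\item[($*$)] if $M$ is an AL-space of density at most $\kappa$, and $(v_s)\subset M$ and $(u_s)\subset L$ are disjoint families of positive unit vectors with the same finite (possibly empty) index set, then there is an isometric homomorphism $V:M\to L$ with $Vv_s=u_s$ for all $s$.
\end{itemize}
Indeed, by Maharam's theorem (see \cite[\S\S331--332]{fremlin}), the band generated by $u_s$ is a copy of $H$ in which $u_s$ corresponds to $\1$, and the band generated by $v_s$ embeds into $H$ with $v_s\mapsto\1$. The remaining band of $M$ is an $\ell_1$-sum of at most $\kappa$ principal bands. These can be placed in the summands of $L$ on which all the $u_s$ vanish.

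Let $Z_m$ be the set of homomorphisms $F\to L$ of norm at most $m$, with the strong operator topology, and let $T_z:=z$. Applying ($*$) to $M=L_\psi$ gives (Z1). For (Z2), let $T\in Z_n$, $f_1,\dots,f_k\in F$ and $\delta>0$, and let $(\psi_i)\subset n\Bp$ be a net converging to $\varphi_T$. It is enough to find one index $i$ and $T'\in Z_n$ such that $\varphi_{T'}=\psi_i$ and $\|T'f_j-Tf_j\|<2\delta$ for all $j\le k$.

Since $\overline{TF}$ is an AL-space, it contains finitely many disjoint positive unit vectors $u_s$ such that $\|Tf_j-\sum_sc_{js}u_s\|<\delta$ for suitable scalars $c_{js}$. Form the ultraproduct of the spaces $L_{\psi_i}$ along an ultrafilter containing the tails. As $\lim_i\|S_{\psi_i}f\|=\|Tf\|$, the map $Tf\mapsto(S_{\psi_i}f)_i$ extends to an isometric homomorphism from $\overline{TF}$ into the ultraproduct. The images of the $u_s$ have representatives which are positive and disjoint in each coordinate. After normalizing, we find an index $i$ and disjoint positive unit vectors $v_s\in L_{\psi_i}$ with $\|S_{\psi_i}f_j-\sum_sc_{js}v_s\|<\delta$ for all $j$. Now take $T':=VS_{\psi_i}$, with $V$ as in ($*$).
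\end{proof}

Fix the objects given by Lemma \ref{chart}, as well as integers $0=l_1<l_2<\dots$. Let $\D_m$ be the partition of $[0,1)$ into half-open intervals of length $2^{-l_m}$. For a function $x$ on $[0,1)$, let $x[I,z]$ be the function equal to $z$ on $I$ and to $x$ elsewhere. Let $Y_1$ be the set of constant $Z_1$-valued functions, and let
$$Y_m:=\{x[I,z]:\ x\in Y_{m-1},\ I\in\D_m,\ z\in Z_m\},\qquad m\ge2.$$
Elements of $Y_m$ take values in $Z_m$ and are constant on each member of $\D_m$. Overwriting a value by itself shows that $Y_m\subset Y_{m+1}$. Put
$$Y:=\Big\{x\in\bigcup_mY_m:\ \int_0^1\|\varphi_{x(t)}\|\,dt<1\Big\}.$$
Let $\wL$ be the AL-space $L_1([0,1],L)$, and define $Jf:Y\to\wL$ by $Jf(x):=T_{x(\cdot)}f$. Then $\|Jf(x)\|=\int_0^1\varphi_{x(t)}(|f|)\,dt\le\|f\|$. Taking $x$ constant, we see that $J$ is an isometric homomorphism from $F$ into $\ell_\infty(Y,\wL)$.

Call $h:Y\to\wL$ \emph{separately continuous} if, for all $m\ge2$, $x\in Y_{m-1}$ and $I\in\D_m$, the map $z\mapsto h(x[I,z])$ is continuous on $\{z\in Z_m:x[I,z]\in Y\}$.

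For $\psi\in F^*_+$ let $\Pi(\psi)$ be the set of pairs $(x,I)$ such that $x\in Y\cap Y_m$ and $I\in\D_m$ for some $m$, and the value $z$ of $x$ on $I$ satisfies $\varphi_z=\psi$. This set is nonempty: start from a constant function whose functional is $0$, and overwrite it on a member of $\D_m$, with $m$ large. For $g\in\wL$ write $\av_I(g):=|I|^{-1}\int\1_Ig$, and define
$$\sigma_h(\psi):=\sup\{\av_I(h(x)):\ (x,I)\in\Pi(\psi)\}\in(-\infty,\infty].$$
Note that $\sigma_{Jf}(\psi)=\psi(f)$.

A subset of $F^*$ is closed in the bounded weak* topology $\mathrm{bw}^*$ iff its intersection with every closed ball is weak* closed. This topology is locally convex, and since $F$ is complete, its dual is $F$ (see \cite[V.5.3--V.5.6]{ds}).

\begin{lemma}\label{key}
Let $h$ be separately continuous, and let $B\subset F$ be nonempty with $h\le JB$. If $\psi_0\in F^*_+$ and $s_0<\sigma_h(\psi_0)$, then $B$ has a lower bound $f\in F$ with $\psi_0(f)>s_0$.
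\end{lemma}
\begin{proof}
We first show that $E:=\{\psi\in F^*_+:\sigma_h(\psi)\le c\}$ is $\mathrm{bw}^*$-closed for every $c\in\R$. Let $\psi$ be in the weak* closure of $E\cap k\Bp$. Let $(x,I)\in\Pi(\psi)$, with $x\in Y_m$ and $I\in\D_m$, and let $z\in Z_m$ be the value of $x$ on $I$. Choose $n>\max(m,k)$ so large that
$$\int_0^1\|\varphi_{x(t)}\|\,dt+n2^{-l_n}<1.$$
Let $I'\in\D_n$ be contained in $I$. For every $y\in Z_n$ we then have $x[I',y]\in Y$, and so $(x[I',y],I')\in\Pi(\varphi_y)$. By (Z2), every neighborhood of $z$ in $Z_n$ contains a point $y$ with $\varphi_y\in E$, and for such $y$ we have $\av_{I'}(h(x[I',y]))\le c$. Since $x[I',z]=x$, separate continuity gives $\av_{I'}(h(x))\le c$. Averaging over all such $I'$, we get $\av_I(h(x))\le c$. Hence $\psi\in E$.

It follows that the epigraph of $\sigma_h$ is closed in $(F^*,\mathrm{bw}^*)\times\R$. We may assume that $B$ is closed under finite infima. Then
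$$C:=\{(\psi,s)\in F^*_+\times\R:\ s\ge\psi(b)\text{ for some }b\in B\}$$
is a convex cone. It is contained in the epigraph, because $\sigma_h(\psi)\le\sigma_{Jb}(\psi)=\psi(b)$. So $(\psi_0,s_0)\notin\overline C$, and there are $f\in F$ and $\lambda\in\R$ such that $\psi(f)\le\lambda s$ on $C$, while $\psi_0(f)>\lambda s_0$. Since $(0,1)\in C$, we have $\lambda\ge0$. Since $(\psi_0,\psi_0(b))\in C$ for $b\in B$, we have $\lambda\ne0$. So we may assume that $\lambda=1$. Then $\psi(f)\le\psi(b)$ for all $\psi\in F^*_+$ and $b\in B$, that is, $f\le B$.
\end{proof}

\begin{lemma}\label{faith}
Let $G$ be a sublattice of $\ell_\infty(Y,\wL)$ which contains $JF$ and consists of separately continuous functions. Then $JF$ is order faithful in $G$.
\end{lemma}
\begin{proof}
(a): Let $P\downarrow0$ in $F$, and let $h\in G_+$ satisfy $h\le JP$. Every lower bound $f$ of $P$ in $F$ satisfies $f\le 0$, and so $\sigma_h\le0$ by Lemma \ref{key}. For $x\in Y\cap Y_m$ we get $\|h(x)\|=\sum_{I\in\D_m}|I|\av_I(h(x))\le0$. Thus $h=0$.

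(b): Apply Lemma \ref{key} to the given set and to its negative.

(c): Let $JA\le h\le JB$ with $h\in G$. Let $U$ be the set of upper bounds of $A$ in $F$, and let $V$ be the set of lower bounds of $B$ in $F$. For every $\psi\in\Bp$ we have $\sigma_h(\psi)+\sigma_{-h}(\psi)\ge0$. So, given $\varepsilon>0$, Lemma \ref{key} applied to $h$ and to $-h$ yields $u\in U$ and $v\in V$ with $\psi(u-v)<\varepsilon$. The open sets $\{\psi:\psi(u-v)<\varepsilon\}$ thus form an upward directed cover of $\Bp$, and by compactness one of them contains $\Bp$. Consequently there are $u_n\in U$ and $v_n\in V$ with $\|(u_n-v_n)^+\|\le2^{-n}$, and we may assume that $(u_n)$ decreases.

Let $f_n:=\bigvee_{k\le n}(u_k\wedge v_k)\le B$. Since $u_n-f_n\le(u_n-v_n)^+$, we have
$$0\le f_{n+1}-f_n\le(u_n-v_n)^+\qquad\text{and}\qquad A\le f_n+(u_n-v_n)^+.$$
Hence $(f_n)$ converges in norm, and its limit lies between $A$ and $B$.
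\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
(ii): Use the spaces $Z_m$ from the general case of Lemma \ref{chart}. Let $X$ be $Y$ with the weakest topology in which all the functions $Jf$ are continuous. They separate the points of $Y$, so $X$ is a Tychonoff space. By (Z1) the maps $z\mapsto x[I,z]$ are continuous, and so Lemma \ref{faith} applies to $G=\Co_b(X,\wL)$.\medskip

(i): Use the spaces $Z_m$ from the separable case, and let $(l_m)$ grow so fast that
\begin{equation}\label{fast}
|N_{m,k}|^{2^{l_m}}\,2^{-l_{m+1}}\le\tfrac1m\qquad\text{for all }k\le m.
\end{equation}
We will construct a totally disconnected metrizable compactification of $Y$. Let $M_k$ be the space of classes of measurable functions from $[0,1)$ into the countable set $\bigcup_mN_{m,k}$, where the distance between two functions is the measure of the set on which they differ. Through its coordinates, a measurable function $[0,1)\to\bigcup_mZ_m$ defines a point of $M:=\prod_kM_k$. In particular, we view each $Y_m$ as a subset of $M$.

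The space $\Theta:=Z_1\times\prod_{m\ge2}(\D_m\times Z_m)$ is compact. Its point $\theta=(z^1,(I_m,z^m)_{m\ge2})$ determines the functions $x_1^\theta\equiv z^1$ and $x_m^\theta:=x_{m-1}^\theta[I_m,z^m]\in Y_m$. Since $\sum_m|I_m|<\infty$, the sequence $x_m^\theta(t)$ is eventually constant for almost every $t$; denote its final value by $x^\theta(t)$. The maps $\theta\mapsto x_m^\theta\in M$ are continuous, and $x_m^\theta$ differs from $x^\theta$ on a set of measure at most $2^{1-l_{m+1}}$. Hence $\theta\mapsto x^\theta$ is continuous. Its range $\widehat Y\subset M$ is compact and metrizable, and contains every $Y_m$.

For each $m$, the projection of $\widehat Y$ to $M_k$ is covered by $|N_{m,k}|^{2^{l_m}}$ closed balls of radius $2^{1-l_{m+1}}$. By \eqref{fast} it has zero one-dimensional Hausdorff measure, and so it is totally disconnected. Therefore $\widehat Y$ is totally disconnected.

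Let $f\in F$. The maps $\theta\mapsto T_{x_m^\theta(\cdot)}f\in\wL$ are continuous by (Z1), and the $m$-th map differs from the preceding one by at most $2m2^{-l_m}\|f\|$ in norm. So they converge uniformly, and their limit $\theta\mapsto T_{x^\theta(\cdot)}f$ is continuous. It depends only on $x^\theta$, and $\Theta\to\widehat Y$ is a quotient map. Hence $Jf$ extends continuously to $\widehat Y$.

Let $X$ be the closure of $Y$ in $\widehat Y$. Restriction to $Y$ identifies $\Co(X,\wL)$ isometrically with a sublattice of $\ell_\infty(Y,\wL)$ which contains $JF$. Its elements are separately continuous, since the maps $z\mapsto x[I,z]$ are continuous into $M$. By Lemma \ref{faith}, $JF$ is order faithful in $\Co(X,\wL)$. Viewed as a space of functions of the first variable, it is also order faithful in $\Co(X\times\Delta,\wL)$, as one sees by restricting to the slices $X\times\{s\}$. Finally, $X\times\Delta$ is homeomorphic to $\Delta$ by Brouwer's theorem, and $\wL=L_1([0,1]^2)$ is lattice isometric to $L_1$.
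\end{proof}

The space $X$ in part (ii) cannot be taken compact, even if $F$ is injective and we give up both isometry and regularity.

\begin{example}\label{nocomp}
Let $F:=\ell_\infty(L_1)$. Suppose that $K$ is compact and that $J:F\to\Co(K,L_1(\mu))$ is a homomorphism with $\|Jf\|\ge\|f\|$ for all $f$. For $g\in L_1$ let $g^{(i)}\in F$ have $g$ in the $i$-th place and $0$ elsewhere. Choose $t_i\in K$ with $\|J\1^{(i)}(t_i)\|\ge1$, and let $v_{i,n}:=Jr_n^{(i)}(t_i)$, where $(r_n)$ are the Rademacher functions. Then
$$|v_{i,n}|=J\1^{(i)}(t_i)\le J(\1,\1,\dots)(t_i).$$
So the countable set $\{v_{i,n}\}$ lies in the solid hull of a norm compact subset of $L_1(\mu)$, and its weak closure is weakly compact and metrizable. For each $i$ the sequence $(v_{i,n})_n$ is weakly null. Hence there are $n_i$ such that $v_i:=v_{i,n_i}\to0$ weakly.

Let $f:=(r_{n_i})_i\in F$. Along a subsequence, $Jf(t_i)$ converges in norm to some $g$. Since $J$ preserves disjointness, $v_i=\1_{A_i}Jf(t_i)$ for some measurable sets $A_i$. Along that subsequence $\|v_i-\1_{A_i}g\|\to0$, and so $\int v_i\operatorname{sgn}g\,d\mu-\|v_i\|\to0$. This is impossible, because $(v_i)$ is weakly null and $\|v_i\|\ge1$.\qed
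\end{example}

\begin{remark}
Norm completeness is needed in Theorem \ref{univ}, since $\Co[0,1]$ with the norm of $L_1$ is not regular in its completion (see \cite[Example 4.10]{bil}). Also, conditions (a)--(c) are unaffected by concavification and convexification (see \cite[Section 1.d]{lt}). So for $1\le p<\infty$ every separable Banach lattice with $p$-convexity constant $1$ embeds isometrically as an order faithful sublattice of $\Co(\Delta,L_p)$. On this scale semicontinuity is an obstruction only at $p=\infty$, that is, for AM-spaces.
\end{remark}

Theorem \ref{univ} implies that $\Co(\Delta,L_1)$ is not semicontinuous. We do not know the answer to the following question.

\begin{question}
Is there a separable semicontinuous Banach lattice which contains every separable semicontinuous Banach lattice isometrically as a regular sublattice?
\end{question}

\section{Optimal constants for demicontinuity}

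Let $F$ be a pointwise demicontinuous normed lattice. The formula for $\|\cdot\|_L$ makes sense on the universal completion of $F$, and the ideal $F^L$ on which it is finite is the \emph{Lorentz completion} of $F$. It is a Banach lattice in which $F$ is order dense \cite[Proposition 4.7]{bil}. If $F$ is demicontinuous, then every norm bounded directed subset of $F^L_+$ has a supremum \cite[Theorem 6.1(i)]{bil}. The norm $\|\cdot\|'$ in the next proof is the one used in \cite[Theorem 6.1(ii)]{bil}; only the final estimate is new.

\begin{theorem}\label{lorentz}
For a normed lattice $F$ and $r\ge1$ the following are equivalent:
\begin{itemize}
\item[(i)] $F$ is $r$-demicontinuous;
\item[(ii)] $F$ embeds isometrically as an order dense sublattice of an $r$-monotonically complete Banach lattice;
\item[(iii)] $F$ embeds isometrically as a regular sublattice of an $r$-monotonically complete Banach lattice.
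\end{itemize}
In this case the lattice in (ii) can be taken to be a renorming of $F^L$. Moreover, the norm completion of $F$ is $r$-demicontinuous, and $F$ is order dense in it.
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(iii)$\Rightarrow$(i) is clear. Assume (i), and for $g\in F^L$ let
$$\|g\|':=\inf\{\|f\|+r\|h\|_L:\ f\in F_+,\ h\in F^L_+,\ |g|\le f+h\}.$$
This is a lattice norm, and $\|\cdot\|_L\le\|\cdot\|'\le r\|\cdot\|_L$. If $g\in F$ and $f,h$ are as above, then $(|g|-f)^+\in[0,h]_F$, and so $\|g\|\le\|f\|+\|(|g|-f)^+\|\le\|f\|+r\|h\|_L$. Hence $\|\cdot\|'$ extends the norm of $F$.

Let $P\subset F^L_+$ be directed, with $\|p\|'\le1$ for all $p\in P$, and let $g:=\bigvee P$. The set $\bigcup_{p\in P}[0,p]_F$ lies in $\Ba_F$ and increases to $g$. Therefore $\|g\|_L\le1$ and $\|g\|'\le r$, which proves (ii). The closure of $F$ in $(F^L,\|\cdot\|')$ is the norm completion of $F$. It is order dense, hence regular, and so it is $r$-demicontinuous.
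\end{proof}

Let $F^*_{\mathrm{oc}}$ be the space of bounded order continuous functionals on $F$. The next example shows that the constant $r^2$ in \cite[Proposition 3.10]{bil} is optimal for every $r\ge 1$. It combines the uncountable index set of \cite[Example 2.6]{bil} with the weights of \cite[Section 3]{att}.

\begin{example}\label{square}
Let $\Lambda:=[0,1]^{\omega_1}$ with the product measure, and let $F:=\ell_\infty(\omega_1,L_\infty(\Lambda))$. For $\xi<\omega_1$ and $n\in\N$ define $e_\xi,e_{\xi,n}\in F$ as follows. At $\zeta\ge\xi$ both vanish. At $\zeta<\xi$ we let $e_\xi(\zeta):=\1$ and $e_{\xi,n}(\zeta):=\1_{\{\lambda:\,\lambda_\xi>1/n\}}$. Then $e_{\xi,n}\uparrow_ne_\xi$ and $e_\xi\uparrow_\xi\1$. Put
$$\|f\|:=\inf\Big\{a+\frac1r\sum b_\xi+\frac1{r^2}\sum c_{\xi,n}:\ |f|\le a\1+\sum b_\xi e_\xi+\sum c_{\xi,n}e_{\xi,n}\Big\},$$
where the sums are finite and the coefficients are nonnegative. This lattice norm lies between $r^{-2}\|\cdot\|_\infty$ and $\|\cdot\|_\infty$. So $F$ is a Banach lattice, and $F^*_{\mathrm{oc}}$ separates its points. Evaluating at a large $\zeta$ shows that $\|\1\|=1$. On the other hand, $|\nu(\1)|=\lim_\xi\lim_n|\nu(e_{\xi,n})|\le r^{-2}\|\nu\|$ for $\nu\in F^*_{\mathrm{oc}}$. Hence $F^*_{\mathrm{oc}}$ is not $s$-norming for any $s<r^2$.

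To prove that $F$ is $r$-demicontinuous, it is enough to find an upper bound of norm at most $r$ for a directed set $P\subset F_+$ with $\|p\|<1$ for all $p\in P$. Choose coefficients $a^p,b^p_\xi,c^p_{\xi,n}$ which witness $\|p\|<1$. Along an ultrafilter on $P$ containing the tails, let
$$A:=\lim_p\Big(a^p+\sum_\xi b_\xi^p\Big),\qquad C(\eta):=\lim_p\sum_{\xi<\eta}\sum_nc^p_{\xi,n}\quad(\eta<\omega_1).$$
Then $A+C(\eta)/r\le r$. The function $C$ is nondecreasing on $\omega_1$, so it is constant from some $\eta_0$ on.

Fix $q\in P$ and $\zeta<\omega_1$. Choose a countable $\eta>\max(\zeta,\eta_0)$ such that $q(\zeta)$ depends only on the coordinates below $\eta$. Let $p\ge q$ in $P$. The finitely many functions $e_{\xi,n}(\zeta)$ with $\xi\ge\eta$ and $c^p_{\xi,n}\ne0$ vanish on a common set of positive measure which is independent of $q(\zeta)$. Therefore
$$\|q(\zeta)\|_\infty\le a^p+\sum_\xi b^p_\xi+\sum_{\zeta<\xi<\eta}\sum_nc^p_{\xi,n}.$$
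In the limit we get $\|q(\zeta)\|_\infty\le A+C(\eta_0)-C(\zeta+1)$, and the right-hand side equals $A$ when $\zeta\ge\eta_0$. Thus $P\le A\1+C(\eta_0)e_{\eta_0}$, and this element has norm at most $r$.\qed
\end{example}

\section{Demicontinuity and anti-semicontinuity}

A normed lattice $F$ is \emph{anti-semicontinuous} if the order closure of $\Ba_F$ is $F$. In this section we show that the demicontinuous and pointwise demicontinuous parts of \cite[Theorem 7.2]{bil} break down completely outside the class of AM-spaces.

We start from the functions $s_t$ and the weights of \cite[Section 3]{att}, where the underlying ideas are credited to Elliott. That construction uses trees of finite height and the product topology. We use the full tree, together with the finer topology known in set theory as the dominating (or Hechler) topology.

Let $T$ be the set of finite sequences of natural numbers, let $|t|$ be the length of $t\in T$, and let $\Omega:=\N^T$. The basic neighborhoods of $\alpha\in\Omega$ are the sets
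$$V(\alpha,S):=\{\beta\in\Omega:\ \beta\ge\alpha,\ \beta|_S=\alpha|_S\},$$
where $S\subset T$ is finite and contains the empty sequence $\varnothing$. Define $s_\varnothing:=\1$ and $s_{t^\frown n}:=s_t\cdot\1_{\{\alpha:\,\alpha(t)\le n\}}$. These functions are continuous and nonincreasing in $\alpha$, and $s_{t^\frown n}\uparrow_ns_t$ pointwise. For $a\in[0,\infty)^T$ let $g_a:=\sum_ta_ts_t$. This function is lower semicontinuous, and $g_a\le g_a(\alpha)$ on $V(\alpha,S)$. Hence $g_a:\Omega\to[0,\infty]$ is continuous.

Let $w=(w_k)_{k\ge0}$ be a nonincreasing sequence of positive numbers, and let $w':=(w_{k+1})_{k\ge0}$. Put $|a|_w:=\sum_ta_tw_{|t|}$, and define a lattice seminorm on $\Co_b(\Omega)$ by
$$\rho_w(f):=\inf\{|a|_w:\ |f|\le g_a\}.$$

\begin{lemma}\label{tree}
\begin{itemize}
\item[(i)] $\rho_w$ is a norm.
\item[(ii)] If $P\subset\Co_b(\Omega)_+$ is directed and $\rho_w\le1$ on $P$, then $P\le g_b$ for some $b$ with $|b|_{w'}\le1$.
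\item[(iii)] The Lorentz seminorm of $\rho_w$ is $\rho_{w'}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $|a|_w<\infty$. Put $a'_t:=\sum_na_{t^\frown n}$ for $t\ne\varnothing$, and $a'_\varnothing:=a_\varnothing+\sum_na_{(n)}$. Then $|a'|_{w'}\le|a|_w$. We claim that
\begin{equation}\label{inf}
\inf_{V(\alpha,S)}g_a\le\sum_{t\in S}a'_ts_t(\alpha).
\end{equation}
Indeed, $g_a(\beta)=a_\varnothing+\sum_ts_t(\beta)\sum_{n\ge\beta(t)}a_{t^\frown n}$. For $\beta\in V(\alpha,S)$, the constant term and the terms with $t\in S$ add up to at most the right-hand side of \eqref{inf}. The sum of the other terms can be made arbitrarily small by choosing the values $\beta(t)$, $t\notin S$, large enough.

(i): If $f\ne0$, then $|f|\ge\delta>0$ on some $V(\alpha,S)$. By \eqref{inf}, $|f|\le g_a$ implies $|a|_w\ge\delta\min_{t\in S}w_{|t|+1}$.

(ii): For $(p,j)\in P\times\N$ choose $a^{p,j}$ with $p\le g_{a^{p,j}}$ and $|a^{p,j}|_w\le1+\frac1j$. The net $\big((a^{p,j})'\big)$ is bounded in each coordinate, so it has a pointwise cluster point $b$, and $|b|_{w'}\le1$. Fix $q\in P$, $\alpha\in\Omega$ and $\delta>0$, and choose $S$ such that $q\ge q(\alpha)-\delta$ on $V(\alpha,S)$. By \eqref{inf}, $q(\alpha)-\delta\le\sum_{t\in S}(a^{p,j})'_ts_t(\alpha)$ whenever $p\ge q$. Since $S$ is finite, it follows that $q(\alpha)-\delta\le g_b(\alpha)$.

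(iii): Let $P$ and $b$ be as in (ii), and suppose that $P\uparrow f$ in $\Co_b(\Omega)$. Then $f\wedge g_b\in\Co_b(\Omega)$ is an upper bound of $P$. Hence $f\le g_b$ and $\rho_{w'}(f)\le1$. Conversely, let $0\le f\le g_b$, and let finite sets $T_n$ increase to $T$. The functions $p_n:=f\wedge\sum_{t\in T_n}b_ts_{t^\frown n}$ increase to $f$ pointwise, and $\rho_w(p_n)\le|b|_{w'}$.
\end{proof}

\begin{theorem}\label{anti}
\begin{itemize}
\item[(i)] For every $r>1$ there is a nonzero separable Banach lattice which is $r$-monotonically bounded, hence $r$-demicontinuous, and also anti-semicontinuous. Every bounded order continuous operator from it into a semicontinuous normed lattice is zero.
\item[(ii)] There is a nonzero pointwise demicontinuous Banach lattice such that every bounded order continuous operator from it into a demicontinuous normed lattice is zero.
\end{itemize}
\end{theorem}
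\begin{proof}
(i): Let $w_k:=r^{-k}$ and $G:=(\Co_b(\Omega),\rho_w)$. Since $w'=w/r$, Lemma \ref{tree} shows that $G$ is $r$-demicontinuous. By Theorem \ref{lorentz} it is order dense in its norm completion $\widehat G$. Let $F$ be the closed sublattice of $\widehat G$ generated by the countable set $\{s_t:t\in T\}$.

Let $P\subset\Ba_{F_+}$ be directed, and let $Q:=\bigcup_{p\in P}[0,p]_G$. By Lemma \ref{tree}, $Q\le g_b$ for some $b$ with $|b|_w\le r$. The series $\sum_tb_ts_t$ converges absolutely in $F$ to an element $u$ with $\|u\|\le r$. For $q\in Q$ and a finite $S\subset T$ we have
$$\rho_w\Big(\big(q-\sum_{t\in S}b_ts_t\big)^+\Big)\le\sum_{t\notin S}b_tw_{|t|}.$$
Letting $S$ increase gives $q\le u$. Hence $P\le u$, and $F$ is $r$-monotonically bounded.

We have $s_{t^\frown n}\uparrow_ns_t$ in $G$, hence in $\widehat G$, and hence in $F$. Let $C$ be the order closure of $\Ba_F$, and fix $k\in\N$. If $|t|=k$, then $r^ks_t\in\Ba_F$. By downward induction on $|t|$ we get $r^ks_t\in C$ for all $|t|\le k$, and in particular $r^k\1\in C$. As $C$ is solid, it contains the ideal generated by $\1$. This ideal is norm dense in $F$, so $f\wedge n\1\uparrow f$ for every $f\in F_+$. Thus $C=F$. If $R$ is a bounded order continuous operator from $F$ into a semicontinuous normed lattice, then $\{f:\|Rf\|\le\|R\|\}$ is order closed and contains $\Ba_F$. It therefore equals $F$, and so $R=0$.\medskip

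(ii): Let $w_k:=1/k!$. By Lemma \ref{tree}, both $\rho_w$ and $\rho_{w'}$ are pointwise demicontinuous norms. Let $F$ be the Lorentz completion of $(\Co_b(\Omega),\rho_w)$. It contains $(\Co_b(\Omega),\rho_{w'})$ isometrically as an order dense sublattice. Pointwise demicontinuity passes from an order dense sublattice to the whole lattice \cite[Proposition 4.4]{bil}, so $F$ has this property.

Let $R$ be a bounded order continuous operator from $F$ into an $r$-demicontinuous normed lattice. In such a lattice an order limit of a net from the unit ball has norm at most $r$ \cite[Proposition 3.7]{bil}. Let $f\in\Co_b(\Omega)$ with $0\le f\le\1$. Since $f\wedge s_{t^\frown n}\uparrow_nf\wedge s_t$, we get $\|R(f\wedge s_t)\|\le r\sup_n\|R(f\wedge s_{t^\frown n})\|$. Iterating $k$ times gives
$$\|Rf\|\le r^k\|R\|\sup_{|t|=k}\rho_{w'}(s_t)\le\frac{r^k\|R\|}{(k+1)!}\xrightarrow[k\to\infty]{}0.$$
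So $R$ vanishes on an order dense sublattice, and by order continuity $R=0$.
\end{proof}

\end{document}
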